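# Rare-Event Simulation for General Many-Server Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one algorithm that estimates exponentially small steady-state probabilities, with vanishing relative error, throughout a broad class of many-server networks. The class allows renewal arrivals, non-exponential service and patience times, finite buffers, and arbitrary admission, routing and scheduling rules based on occupancy counts. No large deviations analysis of the model is needed, and the network may be overloaded or metastable. For a network of size $s$ the work is $\exp(\sqrt s\log^C s)$. We also prove that the exponent $1/2$ cannot be lowered for this class unless the randomized exponential time hypothesis fails.

---

Provably efficient rare-event algorithms are known for many queueing networks with a fixed number of servers (see for example Dupuis, Sezer and Wang (2007), Dean and Dupuis (2009) and Blanchet, Leder and Shi (2011)). They rest on the large deviations of a finite-dimensional process. A system with many servers and non-exponential service is harder, because its state includes the age of every service in progress. Blanchet and Lam (2014) constructed an asymptotically optimal algorithm for one such system, the underloaded $GI/G/s$ loss queue. They also set out the wider goal of a methodology for rare events in many-server systems at large. That goal is the subject of this paper.

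Their algorithm builds on Szechtman and Glynn (2002) and Blanchet, Glynn and Lam (2009). It uses a coupling with the infinite-server queue, an explicit most likely path to overflow, and a single typical state to which the system keeps returning. All three can fail in a network. Other stations may saturate on the way to overflow, and the most likely path is usually unknown. Rules as common as alternative routing create several long-lived modes (Gibbens, Hunt and Kelly (1990)). Automatic splitting methods exist for non-Markovian models (Budde et al. (2022)), but we know of no subexponential bound for them in the many-server regime.

We show that none of the three ingredients is needed. We sort the states of the network into $\exp(\sqrt s\log^C s)$ cells, according to a histogram of ages. Within a cell, the probability of any future event varies by a factor of the same order, up to a negligible additive error. A particle method that keeps every cell populated therefore estimates all such probabilities. From its output we build a finite Markov chain, whose stationary distribution has small relative error however slowly the network mixes. A matching lower bound shows that the square root belongs to the problem.

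Resampling within cells is the weighted ensemble method of Huber and Kim (1996), analyzed by Aristoff (2018) and Webber, Aristoff and Simpson (2020). Copperman and Zuckerman (2020) combine it with a finite Markov model. Earle and Mattingly (2021) prove convergence of a related iteration under a minorization within strata. For finite chains, relative perturbation bounds for stationary distributions are due to O'Cinneide (1993) and Thiede, Van Koten and Weare (2015), and Cheng and Weare (2024) obtain polynomial relative variance for rare-event prediction. These results do not apply directly here, since our finite chain is biased and its individual entries need not be accurate. The hardness results of Louth, Mitzenmacher and Kelly (1994) and Gamarnik (2007) concern growing topologies and infinite state spaces. Ours holds with a fixed number of server pools and finite buffers.

Our criterion of efficiency is the total work needed for a given relative accuracy. The purpose of asymptotic optimality is to make this work $e^{o(s)}$. Counting work directly also accounts for cycle lengths and burn-in, which can be exponential in a metastable network.

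Section 1 states the model and the results, and Section 2 describes the algorithm. Section 3 proves its efficiency, using recurrence estimates established in Section 4. Section 5 proves the lower bound. Proofs of the lemmas are in the appendix.

## 1 Main Results and Contributions

### 1.1 Problem Formulation and Main Results

A *network of size $s$* is a generalized semi-Markov process (Glynn (1989)) whose clocks fall into $d$ groups. It has a finite set $Z$ of discrete states. In state $z$, group $j$ contains $n_j(z)$ clocks, where $1\le\sum_j n_j(z)\le s$. A clock started in group $j$ receives an independent lifetime with density $f_j$. While in group $j$ its age grows at speed $\sigma_j(z)$, and it expires when its age reaches its lifetime.

Each expiry is an *event*. At an event the *policy* draws a new state $z'$ and at most one of the following operations, from a distribution depending only on $z$ and the group of the expired clock:

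- cancel the oldest clock of a specified group;
- move a uniformly chosen clock of a specified group, with its age, to another group with the same lifetime density.

Fresh clocks are then started to make up the counts $n_j(z')$. Groups in which cancellations occur take no part in moves.

Let $\pi$ be the stationary law of the network observed just after events. Its existence and uniqueness are part of Proposition 1. We write $\pi(z)$ for the stationary probability of the discrete state $z$. An *operation* of an algorithm is a real arithmetic operation or comparison, a uniform random draw, or an evaluation of $\exp$, $\log$, a lifetime density or a lifetime distribution function.

**Theorem 1.** *Under Assumptions 1 and 2 below there is a constant $C$, depending only on $d$, $K$ and the lifetime densities, with the following property. For every network of size $s\ge2$ and every $\Lambda\ge\max(s,C)$, Algorithm 1 uses at most $\exp(\sqrt\Lambda\log^C\Lambda)$ operations. With probability at least $1-e^{-\sqrt\Lambda}$ its output satisfies*
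$$|\hat\pi(z)-\pi(z)|\le e^{-\sqrt\Lambda}\,\pi(z)+e^{-\Lambda}\qquad\text{for all }z\in Z.$$

If $z$ records the type of the last event, then loss, delay and abandonment probabilities are ratios $\pi(E)/\pi(E')$ with $E\subset E'\subset Z$.

**Corollary 1.** *Consider networks of size $s\to\infty$ with fixed $d$, $K$ and densities. Let $\alpha_s=\pi(E_s)/\pi(E_s')$, where $E_s\subset E'_s$ and $\pi(E_s)\ge e^{-O(s)}$. There is an estimator $\hat\alpha_s$ using $\exp(\sqrt s\log^Cs)$ operations such that $E(\hat\alpha_s/\alpha_s-1)^2\to0$.*

*Proof.* Take $\Lambda=s\log s$. By Theorem 1 the ratio from one run lies in $[0,1]$ and has relative error $o(1)$ with probability at least $1-e^{-\sqrt\Lambda}$. The median of $\lceil\Lambda\rceil$ independent runs fails with probability at most $e^{-2\Lambda}=o(\alpha_s^2)$. ∎

For the converse, let
$$f_*(x)=c_*\exp\{-2x-\operatorname{dist}(x,\{1,2,4,8,\dots\})\},\qquad x>0,$$
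where $c_*$ is the normalizing constant. Its hazard rate lies between 1 and 3.

**Theorem 2.** *There are constants $d,K,C$ and a polynomial-time map with the following property. It sends a 3-CNF formula with $m\ge C$ clauses to a network of size $s\le m^2\log^Cm$, a state $z_*$ and a number $p\ge e^{-s}$. The network satisfies Assumptions 1 and 2, and every lifetime is exponential or has density $f_*$. If the formula is satisfiable then $\pi(z_*)\ge p$, and otherwise $\pi(z_*)\le p/10$.*

Suppose an algorithm could estimate $\pi(z)$ to within $\pi(z)/2+e^{-2s}$, with probability $2/3$, in time $\exp(s^{1/2-\epsilon})$. It would then decide 3-SAT in time $2^{o(m)}$. On Turing machines this contradicts the randomized exponential time hypothesis, by the sparsification lemma of Impagliazzo, Paturi and Zane (2001). The exponent $1/2$ in Theorem 1 is thus optimal in any model of computation in which 3-SAT needs exponential time.

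**Remark 1.** Our estimator is biased, and its constants are far too large for use as written. Assumption 2 excludes deterministic and bounded lifetimes; Blanchet and Lam (2014) allow bounded ones for the loss queue. Theorem 2 uses artificial policies, so it does not rule out polynomial algorithms for particular models.

### 1.2 Assumptions on Policies and Lifetime Distributions

A *transition* from $z$ consists of a nonempty group, together with a new state and an operation that the policy may choose when a clock of that group expires.

**Assumption 1.** We have $|Z|\le s^K$ and $s^{-K}\le\sigma_j(z)\le s^K$. There are a state $z_0$ and an integer $1\le\ell\le Ks$ such that every $z$ is joined to $z_0$ by $\ell$ transitions whose policy probabilities have product at least $s^{-Ks}$.

In applications $z_0$ is the empty state, and the assumption says that $O(s)$ departures can empty the system. We may add an exponential clock whose expiry changes only the record of the last event. It pads all paths to a common length. Since it samples the system at Poisson times, it also turns time averages into ratios of the kind in Corollary 1. The following models are covered, with $s$ a constant multiple of the total capacity.

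1. Loss systems, and FCFS queues with $O(s)$ waiting places and general patience times. A start of service cancels the oldest patience clock.
2. Open networks of such stations, with finitely many classes and pools, and with feedback, non-preemptive priorities or skill-based routing.
3. Loss networks on a fixed graph, with trunk reservation or alternative routing.
4. Shortest-queue, power-of-two-choices and idle-queue routing with bounded buffers. Group $j$ holds the service clocks of servers with $j$ customers, and an arrival to a busy server moves one clock.
5. Processor-sharing systems with admission limits, through the speeds $\sigma_j(z)$.

Write $F$ for a lifetime distribution function, $\bar F=1-F$, and $V$ for a lifetime.

**Assumption 2.** Each density $f$ is positive and locally absolutely continuous on $(0,\infty)$. It can be written as $xf(x)=e^{C_0-W(x)}$, where $W\ge3$ and, for some $c,C>0$,

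- (i) $x(1+|\log x|)\,|W'(x)|\le CW(x)\log W(x)$ almost everywhere;
- (ii) $c|\log x|\le W(x)\le C(1+|\log x|)^C$ for $x\le1$;
- (iii) $c\log^2x\le W(x)\le C-\log\bar F(x)$ for $x\ge1$.

The last upper bound says that $x$ times the hazard rate is bounded away from zero. The assumption holds for the exponential, gamma, Weibull and lognormal laws, for their finite mixtures, and for $f_*$ (Appendix A.1). The lower bounds in (ii) and (iii) give
$$\bar F(x)\le Ce^{-c\log^2x}\ \ (x\ge1),\qquad F(x+t)-F(x)\le Ct^c\ \ (t\le1),\qquad Ee^{W(V)/2}<\infty.\tag{1}$$
From now on $c$ and $C$ denote positive constants that depend only on $d$, $K$ and the densities. Their values may change from line to line.

### 1.3 Representation of System Status

Let $X_k$ consist of the discrete state and the ages of the running clocks, by group, just after event $k$. This is a Markov chain, and we call its kernel $P$. For a state $x$ with ages $a_i$, put
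$$S(x)=\prod_i\bar F_i(a_i).$$
Here $F_i,f_i,\sigma_i$ refer to the group of clock $i$.

An *outcome* $o$ of the next event specifies the expiring clock $e$, the new discrete state, the operation, and the clock moved, if any. Let $p_o$ be its probability given $e$. The outcome and the time $t$ to the next event have joint density
$$p(x;o,t)=\frac{p_o\,\sigma_ef_e(a_e+\sigma_et)}{S(x)}\prod_{i\ne e}\bar F_i(a_i+\sigma_it).\tag{2}$$
We write $x_{o,t}$ for the resulting state, and $n_x\le s^C$ for the number of outcomes.

Let $Y_k$ be defined like $X_k$, with residual lifetimes in place of ages. In groups with cancellations these are listed by seniority, and elsewhere they are unordered. Given $Y_k$, later events do not depend on the ages at event $k$. Given $X_0,\dots,X_k$, the residual lifetimes are independent with densities $f_i(a_i+r)/\bar F_i(a_i)$.

Let $\mathcal H$ be the class of functions
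$$h(x)=E_x\Phi(Y_0)=\frac1{S(x)}\int\Phi(z,r)\prod_if_i(a_i+r_i)\,dr,\qquad0\le\Phi\le1.\tag{3}$$
The class is convex and contains all $[0,1]$-valued functions of $z$. It is also invariant under $P$, because $Ph(x)=E_x\big[E[\Phi(Y_1)\mid Y_0]\big]$.

## 2 Simulation Methodology

Moving every age by about $\delta$ changes the density in (3) by a factor of about $e^{\delta s}$. Recording ages to accuracy $\delta$ produces about $s^{1/\delta}$ histograms. The choice $\delta\approx s^{-1/2}$ balances the two.

### 2.1 Cells and Recurrent Sets

Put
$$L=\lceil\Lambda\log^{C_1}\Lambda\rceil,\qquad\delta=L^{-1/2},\qquad\eta=e^{-3L},\qquad J=\lceil\exp(\sqrt L\log^3L)\rceil.$$
The constant $C_1\ge3$ is fixed at the end of Section 3. Throughout, $\Lambda$ exceeds a large constant, so that $L\ge s\log^2L$. Note that $J$ exceeds any quantity of the form $\exp(C\sqrt L\log^2L)$, while $J^C=e^{o(L)}$. Define
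$$\mathcal G_0=\{S\ge e^{-s\log^2L}\}\ \subset\ \mathcal G_1=\{S\ge e^{-8L}\}\ \subset\ \mathcal G_2=\{S\ge e^{-24L}\},\qquad Q=P^J.$$

**Proposition 1.**

- *(a) From $x\in\mathcal G_1$, the probability that some initial clock survives $J$ events is at most $\eta/2$.*
- *(b) For $x\in\mathcal G_1$ we have $P^k(x,\mathcal G_2^c)\le\eta$ for all $k$. For $k\ge J$ we also have $P^k(x,\mathcal G_1^c)\le\eta$ and $P^k(x,\mathcal G_0)\ge1/2$.*
- *(c) From $x\in\mathcal G_2$, the time $t$ to the next event satisfies $P_x(|\log t|>L^2)\le\eta$.*
- *(d) There is a probability measure $\psi$ such that $Q(x,\cdot)\ge\beta\psi$ for all $x\in\mathcal G_0$. Here $\beta=\exp(-s\log^{C_2}L)$, and $C_2$ does not depend on $C_1$.*
- *(e) The kernel $P$ has a unique invariant law $\pi$, and $\pi(\mathcal G_1^c)\le\eta$.*

Let $v(x)=\operatorname{arcsinh}(\log x)$. Divide the age axis into $[0,e^{-L^2})$ and consecutive intervals on each of which $v$ increases by $\delta$, until $e^{L^2}$ is covered. This takes $O(\sqrt L\log L)$ intervals, and by (1) they contain every age occurring in $\mathcal G_2$.

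Two states of $\mathcal G_2$ are in the same *cell* if they have the same $z$ and the same number of clocks of each group in each interval. There are at most $s^K(s+1)^{C\sqrt L\log L}\le J$ cells.

The *representative* of a cell is obtained by rounding all ages down to left endpoints, which increases $S$. Let $x_1,\dots,x_N$ be the representatives that lie in $\mathcal G_1$. Let $D_n$ be the intersection of $\mathcal G_1$ with the cell of $x_n$. The sets $D_n$ partition $\mathcal G_1$.

**Lemma 1.** *There is a number $H$ with $2\le H\le\exp(C\sqrt L\log L)$ such that*
$$h(x)\le Hh(x')+\eta$$
*for all $h\in\mathcal H$ and all $x,x'$ in the same cell.*

### 2.2 Simulation Algorithm

Rounding a state can multiply the probability of a future event by $H$. To keep the resulting bias small we round only rarely, after a long geometric number of steps of $Q$. Put
$$\gamma=J^{-5},\qquad\kappa=e^{-L},\qquad k_*=\lceil3L/\gamma\rceil,\qquad M=J^{40},$$
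and define
$$G=\gamma\sum_{k\ge0}(1-\gamma)^kQ^k,\qquad A(m,n)=G(x_m,D_n).$$

**Algorithm 1**

1. For each $m\le N$, run Algorithm 2 from $x_m$ for $Jk_*\le J^7$ steps, obtaining measures $\zeta^m_k$.
2. Set $\hat A(m,n)=\gamma\sum_{k=0}^{k_*}(1-\gamma)^k\zeta^m_{kJ}(D_n)$.
3. Compute the stationary law $\mu$ of the continuous-time chain on $\{1,\dots,N\}$ with rates $\hat A(m,n)+\kappa/N$.
4. Output $\hat\pi(z)$, the sum of $\mu(n)$ over those $n$ for which $x_n$ has discrete state $z$.

**Algorithm 2**

Start from a unit mass $\zeta_0$ at the given state. To obtain $\zeta_{k+1}$, do the following $M$ times, independently, for every cell $\mathcal C$ with $\zeta_k(\mathcal C)>0$.

1. Draw $x$ from the normalized restriction of $\zeta_k$ to $\mathcal C$.
2. Draw $o$ uniformly from the $n_x$ outcomes, and draw $\log t$ uniformly from $[-L^2,L^2]$. Set $\omega=2L^2n_x\,t\,p(x;o,t)$.
3. If $x_{o,t}\in\mathcal G_2$, place a particle of mass $\omega\,\zeta_k(\mathcal C)/M$ at $x_{o,t}$.

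There are never more than $JM$ particles. The total work is therefore $J^{O(1)}$, which is within the bound of Theorem 1.

The factor $\omega$ is a likelihood ratio. The next lemma shows that this single proposal is good for every future event.

**Lemma 2.** *For $x\in\mathcal G_2$, $h\in\mathcal H$ and all $o,t$,*
$$\omega\,\big(h(x_{o,t})+\eta\big)\le J\,\big(Ph(x)+\eta\big).$$

## 3 Algorithmic Efficiency

### 3.1 The Particle Estimates

Let $P_\circ$ be the restriction of $P$ to steps that have $|\log t|\le L^2$ and end in $\mathcal G_2$. By Proposition 1(b) and (c),
$$0\le P^k\varphi(x)-P_\circ^k\varphi(x)\le2k\eta\qquad(x\in\mathcal G_1,\ 0\le\varphi\le1).\tag{4}$$

**Proposition 2.** *Start Algorithm 2 from $x\in\mathcal G_1$. Let $h\in\mathcal H$, and suppose $0\le\varphi\le h+\eta$ on $\mathcal G_2$. Then for $k\le J^7$,*
$$E\zeta_k(\varphi)=P_\circ^k\varphi(x),\qquad\operatorname{Var}\zeta_k(\varphi)\le J^{-28}\big(P^kh(x)+\eta\big)^2.$$

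*Proof.* By construction $E[\zeta_{k+1}(\varphi)\mid\zeta_k]=\zeta_k(P_\circ\varphi)$, which gives the mean. By Lemma 2, and Lemma 1 applied to $Ph$, one draw from the cell $\mathcal C$ contributes at most
$$\frac{\zeta_k(\mathcal C)}M\,J\sup_{\mathcal C}(Ph+\eta)\le\frac{JH}M\int_{\mathcal C}(Ph+\eta)\,d\zeta_k$$
to $\zeta_{k+1}(\varphi)$. The draws are conditionally independent and $H\le J$, so
$$\operatorname{Var}(\zeta_{k+1}(\varphi)\mid\zeta_k)\le J^{-36}\,\zeta_k(Ph+\eta)^2.$$

We now use the usual variance recursion for particle systems (Del Moral (2004)). Suppose that $\operatorname{Var}\zeta_k(\varphi)\le v_k(P^kh(x)+\eta)^2$ for all pairs $(\varphi,h)$ as in the statement. This holds for $k=0$ with $v_0=0$. Both $(P_\circ\varphi,Ph)$ and $(Ph+\eta,Ph)$ are such pairs. Hence
$$\operatorname{Var}\zeta_{k+1}(\varphi)\le\big[v_k+J^{-36}(1+v_k)\big]\big(P^{k+1}h(x)+\eta\big)^2.$$
We may therefore take $v_k=(1+J^{-36})^k-1$, which is at most $J^{-28}$. ∎

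The indicator of a cell is not in $\mathcal H$, so Proposition 2 does not make the entries of $\hat A$ accurate. It does control the action of $\hat A$ on the following functions. Call $q$, with values in $[0,1]$, *regular* if there is $h\in\mathcal H$ such that $h\le q$ everywhere and $q\le h+\eta$ on $\mathcal G_1$. Convex combinations of regular functions are regular.

For $0\le\varphi\le1$ the function $Q\varphi$ is regular. Indeed, take
$$h(x)=E_x[\varphi(X_J);\ \text{no initial clock survives }J\text{ events}].$$
This belongs to $\mathcal H$, and Proposition 1(a) bounds the difference. By Lemma 1, every regular $q$ satisfies
$$q(x)\le Hq(x')+2\eta\qquad(x,x'\in D_n).\tag{5}$$

Write $Aq(m)=\sum_nA(m,n)q(x_n)$, and similarly for $\hat A$. If $q$ is regular, then $\varphi=\sum_nq(x_n)1_{D_n}$ satisfies $\varphi\le H(h+\eta)$. Apply Proposition 2 to $\varphi/H$, and use (4) and $(1-\gamma)^{k_*}\le\eta$. This gives
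$$E|(\hat A-A)q(m)|\le J^{-13}Gq(x_m)+4J^7\eta.$$
By Markov's inequality, for each fixed $m$ and regular $q$,
$$|(\hat A-A)q(m)|\le\gamma^2Gq(x_m)+4J^{10}\eta\tag{6}$$
with probability at least $1-J^{-3}$. Also $E\hat A(m,n)\le A(m,n)$. So with probability at least $1-J^{-1}$,
$$\hat A(m,n)\le J^3A(m,n)\qquad\text{for all }m,n.\tag{7}$$

### 3.2 The Stationary Distribution

Let $U$ be the uniform law on $x_1,\dots,x_N$, and put
$$b=\frac{1-\gamma+\kappa}\gamma\in\Big[\frac1{2\gamma},\frac1\gamma\Big],\qquad\theta=\frac\kappa b,\qquad Q_\theta=(1-\theta)Q+\theta U.$$
The invariant law of $Q_\theta$ is $\pi_\theta=\theta\sum_{k\ge0}(1-\theta)^kUQ^k$. It satisfies
$$\pi_\theta(\mathcal G_1^c)\le\eta,\qquad\pi_\theta(D_n)\ge\theta/N\ge J^{-6}e^{-L}.\tag{8}$$
Call a quantity *negligible* if its absolute value is at most $J^Ce^{-2L}$. For example, $\eta/\theta$ is negligible. By (8), a negligible quantity is smaller than $J^{-3}\pi_\theta(D_n)$ for every $n$.

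Fix $n$, and put $g=1_{D_n}$ and $\bar g=\pi_\theta(D_n)$. Define
$$u=\sum_{k\ge0}(Q_\theta^kg-\bar g),\qquad w=Q_\theta u.$$
Then $|u|\le1/\theta$ and $u-w=g-\bar g$. The function $u$ can be exponentially large. The next lemma bounds its local fluctuations in terms of $\bar g$, with no reference to a mixing time.

**Lemma 3.** *Let $c_l$ be a median of $u$ under $\pi_\theta(\cdot\mid D_l)$. For all $l\le N$, $x\in D_l$ and $k\ge1$,*
$$Q_\theta^k|u-c_l|(x)\le\frac{kJ\bar g}{\pi_\theta(D_l)}.$$
*In particular $|w(x)-c_l|\le J\bar g/\pi_\theta(D_l)$.*

*Proof of Theorem 1.* We require (7), and we require (6) for each $m$ and each of the following regular functions $q$:

- the constant 1, and the indicator $1_z$ of each discrete state;
- the functions $\frac\theta2Q_\theta(u-w(x_m))^\pm$, for each choice of $n$.

These are at most $4J^2$ instances of (6), and the functions are deterministic. All the requirements therefore hold with probability at least $1-5/J\ge1-e^{-\sqrt\Lambda}$. The rest of the proof takes place on this event.

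*Step 1: an identity for the error.* View $\mu$ as a measure on the representatives, and let $\nu=\mu G$. Then $\nu(\mathcal G_1^c)\le\eta$, and
$$\nu=\gamma\mu+(1-\gamma)\nu Q.\tag{9}$$
Let $\rho$ be the maximum of 1 and the ratios $\nu(D_l)/\pi_\theta(D_l)$, $l\le N$. By (9),
$$\mu(m)\le\nu(D_m)/\gamma\le\rho\,\pi_\theta(D_m)/\gamma.\tag{10}$$
Define the rounding error and the sampling error by
$$\mathcal R(u)=\sum_l\nu(D_l)u(x_l)-\nu(u),\qquad\mathcal E(u)=\sum_{m,l}\mu(m)(\hat A-A)(m,l)\,\big(u(x_l)-u(x_m)\big).$$
The balance equations for $\mu$ give
$$\sum_{m,l}\mu(m)\big(\hat A(m,l)+\kappa/N\big)\big(u(x_l)-u(x_m)\big)=0.$$
We have $\sum_m\mu(m)A(m,l)=\nu(D_l)$, and the row sums of $A$ lie in $[1-\eta,1]$. Hence, up to a negligible term,
$$(1+\kappa)(\mu-\nu)(u)+\kappa(\nu-U)(u)=\mathcal R(u)+\mathcal E(u).$$
By (9), $\mu-\nu=(1-\gamma)(\nu-\nu Q)/\gamma$. So the left side equals $b(\nu-\nu Q_\theta)(u)=b(\nu(D_n)-\bar g)$. Therefore
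$$|\nu(D_n)-\bar g|\le2\gamma\big(|\mathcal R(u)|+|\mathcal E(g)|+|\mathcal E(w)|\big)+\text{negligible}.\tag{11}$$

*Step 2: bounding the three terms.* The function $u-w$ is constant on each $D_l$. By Lemma 3 the oscillation of $u$ on $D_l$ is at most $2J\bar g/\pi_\theta(D_l)$. Thus
$$|\mathcal R(u)|\le2NJ\rho\bar g+\text{negligible}\le3J^2\rho\bar g.$$

Next, use (7), then (6) with $q=1$, and then (10):
$$|\mathcal E(g)|\le\sum_m\mu(m)|(\hat A-A)(m,n)|+\mu(n)|(\hat A-A)1(n)|\le J^3\nu(D_n)+2\gamma^2\mu(n)\le(J^3+1)\rho\bar g.$$

For the last term, write $w(x_l)-w(x_m)=Q_\theta(u-w(x_m))(x_l)$ and apply (6) to the positive and negative parts of $u-w(x_m)$. This gives
$$|\mathcal E(w)|\le\gamma^2\sum_m\mu(m)\,GQ_\theta|u-w(x_m)|(x_m)+\text{negligible}.$$
Since $Q\le Q_\theta/(1-\theta)$ and $\theta\le\gamma/2$, we have $G\le\gamma\sum_k(1-\gamma/2)^kQ_\theta^k$. By Lemma 3,
$$GQ_\theta|u-w(x_m)|(x_m)\le\gamma\sum_{k\ge0}(1-\gamma/2)^k\frac{(k+2)J\bar g}{\pi_\theta(D_m)}\le\frac{6J\bar g}{\gamma\,\pi_\theta(D_m)}.$$
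With (10) this yields $|\mathcal E(w)|\le7J^2\rho\bar g$.

Inserting the three bounds in (11) gives $|\nu(D_n)-\bar g|\le4J^{-2}\rho\bar g$. This holds for every $n$, so $\rho\le1+4J^{-2}\rho$. As $\rho$ is finite, $\rho\le2$, and
$$|\nu(D_n)-\pi_\theta(D_n)|\le8J^{-2}\pi_\theta(D_n)\qquad(n\le N).\tag{12}$$

*Step 3: the output.* Sum the balance equations over the representatives with discrete state $z$:
$$\sum_n\mu(n)1_z(x_n)\big(\hat A1(n)+\kappa\big)=\sum_m\mu(m)\hat A1_z(m)+\kappa U(1_z).$$
By (6), the left side is $(1+O(\gamma^2))\hat\pi(z)$, and the sum on the right is $(1+O(\gamma^2))\nu(1_z)$ plus a negligible term. By (12) and (8),
$$|\hat\pi(z)-\pi_\theta(1_z)|\le J^{-1}\pi_\theta(1_z)+2e^{-L}.\tag{13}$$

*Step 4: comparison with $\pi$.* Let $\|\cdot\|$ denote total variation distance, and put $\epsilon=\|\pi_\theta-\pi\|$. Proposition 1(b) and (d) give $Q^2(x,\cdot)\ge\beta\psi/2$ on $\mathcal G_1$. The positive and negative parts of $\pi_\theta-\pi$ each have mass $\epsilon$, of which at least $\epsilon-\eta$ lies in $\mathcal G_1$. Hence
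$$\|\pi_\theta Q^2-\pi\|\le\epsilon-\beta(\epsilon-\eta)/2.$$
Also $\|\pi_\theta-\pi_\theta Q^2\|\le2\theta$. It follows that $\epsilon\le\eta+4\theta/\beta$.

Choose $C_1=\max(3,C_2+1)$. Then $\beta\ge e^{-L/4}$ for large $\Lambda$, so $\epsilon\le e^{-L/2}$. Together with (13), this proves the theorem. ∎

## 4 Estimates of Ages and Return Times

In this section we prove Proposition 1. The first step is to show that events cannot follow one another too quickly.

Let $t_k$ be the time of event $k$. Fix $x_*>0$ with $F_j(x_*)\le1/24$ for all $j$. Consider the events $k-m+1,\dots,k$, where $L^2\le m\le k$. Each removes at most two clocks, so together they start at most $2m+s\le3m$ clocks. By Chernoff's bound, except with probability $e^{-cm}$, at most $m/4$ of the first $3m$ clocks started after event $k-m$ have lifetime at most $x_*$.

In that case at least $m-s-m/4\ge m/2$ of the expiries are of clocks that ran for time at least $x_*s^{-K}$ within $[t_{k-m},t_k]$. At most $s$ clocks run at once, so
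$$t_k-t_{k-m}\ge\tfrac12mx_*s^{-K-1}\ge mL^{-K-2}.$$
Let $\Omega_k$ be the event that this holds for all $m\in[L^2,k]$. Then $P(\Omega_k^c\mid Y_0)\le e^{-cL^2}$. On $\Omega_k$, a clock that is running both after event $k-m$ and after event $k$ satisfies
$$m\le L^{2K+2}(1+V),\tag{14}$$
where $V$ is its lifetime, or its residual lifetime after event $k-m$.

*Proof of Proposition 1.* (a) Let $x\in\mathcal G_1$, and let $V_i$ be the lifetimes of the initial clocks. The ratio $\prod_i\bar F_i(V_i)/S(x)$ is a product of at most $s$ independent uniform variables. Markov's inequality for its power $-1/2$ gives
$$P_x\Big(\prod_i\bar F_i(V_i)<e^{-16L}\Big)\le2^se^{-4L}.\tag{15}$$
Outside this event, (1) gives $V_i\le e^{C\sqrt L}$ for all $i$. By (14), no initial clock then survives $J$ events on $\Omega_J$. This proves (a).

(b) Let $S_k'$ be the contribution to $S(X_k)$ of the clocks started after time zero. Draw in advance the lifetime $V_{lji}$ of the $i$-th clock started in group $j$ at event $l$, for $i\le s$. Put
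$$\xi_{lji}=\bar F_j(V_{lji})^{-1/2}\,1\{k-l\le L^{2K+2}(1+V_{lji})\},\qquad1\le l\le k.$$
By (14), on $\Omega_k$ we have $(S'_k)^{-1/2}\le\sum_I\prod_{(l,j,i)\in I}\xi_{lji}$, where $I$ ranges over index sets of size at most $s$. By independence, the expectation of this sum is at most
$$\Big(1+\sum_{l,j,i}E\xi_{lji}\Big)^s\le\Big(1+2dsL^{2K+2}\max_jE\big[(1+V)\bar F_j(V)^{-1/2}\big]\Big)^s\le L^{Cs}.$$
The last expectation is finite by Hölder's inequality, since $V$ has all moments and $\bar F_j(V)$ is uniform. Hence, for every initial state, every $k$ and every $y>0$,
$$P_x(S'_k<e^{-y})\le L^{Cs}e^{-y/2}+e^{-cL^2}.\tag{16}$$
Taking $y=8L$ and using (15) gives the bound for $\mathcal G_2$. Taking $y=8L$ and $y=s\log^2L$, and using (a), gives the other two bounds.

(c) By (1),
$$P_x(t<e^{-L^2})\le Cs\,e^{24L}(s^Ke^{-L^2})^c,\qquad P_x(t>e^{L^2})\le e^{24L}\max_j\bar F_j(s^{-K}e^{L^2}).$$
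Their sum is less than $\eta$.

(d) We force the network along the path of Assumption 1, as in recurrence proofs for generalized semi-Markov processes (Haas (1999)). We first show that if $\bar F(a)\ge e^{-L}$ and $L^{-2K-3}\le y\le\delta$, then
$$f(a+y)\ge\bar F(a)^C\exp(-\log^CL).\tag{17}$$
For $a<1$ this follows from Assumption 2(ii) and the continuity of $W$ on $[1,2]$. For $a\ge1$, Assumption 2(iii) gives $W(a)\le C-\log\bar F(a)\le60L$. Since $v(a+y)-v(a)\le\delta$, inequality (19) in the appendix gives $W(a+y)\le2W(a)$. Finally $f(a+y)\ge e^{-CW(a+y)}$, and (17) follows.

Let $x\in\mathcal G_0$ and $\tau=L^{-K-3}$. At each of the $\ell$ steps of the path, prescribe the clock that expires and the clock that is moved. Restrict the $\ell$ inter-event times and the final residual lifetimes to $[\tau,2\tau]$. On this event their joint density is $1/S(x)$ times the product of the following factors:

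- a speed and an outcome probability for each step;
- $f(a+y)$ for each clock that expires or is running at the end, where $a$ is its initial age, zero for a new clock, and $L^{-2K-3}\le y\le\delta/2$;
- $\bar F(a+y)$ for each cancelled clock, where $y\le\delta/2$. This is at least $\int_{\delta/2}^\delta f(a+y')\,dy'$.

At most $s+2\ell$ clocks are involved. By (17) and Assumption 1, the density is at least $S(x)^C\exp(-s\log^CL)$. Integrate out the inter-event times and use $S(x)\ge e^{-s\log^2L}$. For a suitable $C_2$, the law of $Y_\ell$ then dominates $2\beta\psi_0$. Here $\psi_0$ is the law with discrete state $z_0$ and independent residual lifetimes uniform on $[\tau,2\tau]$.

Start from $\psi_0$. By (14), all the initial clocks are gone after $J-\ell$ events with probability at least $1/2$. On this event the resulting state does not depend on their ages. Let $\psi$ be its conditional law. Then $Q(x,\cdot)\ge\beta\psi$. The constants used here do not involve $C_1$.

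(e) From an arbitrary state, (14) shows that an initial clock survives $k$ events with probability at most $e^{-cL^2}+o(1)$ as $k\to\infty$. By (16), the last two bounds in (b) therefore hold for every $x$ once $k$ is large.

A chain that has a small set $\mathcal G_0$ with $\liminf_kQ^k(x,\mathcal G_0)\ge1/2$ for all $x$ is positive Harris recurrent (Meyn and Tweedie (2009), Chapters 9, 10 and 18). So $Q$ has a unique invariant law $\pi$. Since $\pi P$ is also invariant for $Q$, we get $\pi P=\pi$. Fatou's lemma gives $\pi(\mathcal G_1^c)\le\eta$. ∎

## 5 A Matching Lower Bound

A service time with density $f_*$, conditioned to be roughly a given power of two, is close to that power. We use this to make the servers act as delay lines. About $\sqrt s$ bits can be held for about $\sqrt s$ time units with probability $e^{-s}$, and this is enough to check an assignment to a formula with about $\sqrt s$ clauses.

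We use two known results. The idea of combining such results with routing comes from the literature on probabilistically checkable proofs (Polishchuk and Spielman (1994)).

- *Quasi-linear PCP theorem* (Dinur (2007), building on Ben-Sasson and Sudan (2008)). There is a polynomial-time map from 3-CNF formulas with $m$ clauses to 3-CNF formulas with $m'\le m\log^Cm$ clauses. It preserves satisfiability. If the input is unsatisfiable, every assignment violates a fixed positive fraction of the new clauses.
- *Rearrangeability* (Beneš (1965)). Every permutation of $\{0,\dots,2^q-1\}$ is a product of $2q-1$ layers, computable in polynomial time. Each layer has a digit $k<q$. It either fixes a position or exchanges it with the position that differs in binary digit $k$.

*Proof of Theorem 2.* Apply the first result. By repeating clauses and literals, we may assume that $m'\ge m$ and that each clause has three literals. Let $n=2^q$, where $3m'\le n<6m'$. Let $B$ be the smallest power of two exceeding $C_3\log^2n$, for a large constant $C_3$. Set $s=\lceil n^2\log^4n\rceil$.

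*Step 1: a schedule.* There are $n$ *items*, namely the occurrences of literals and some dummies. They begin in time slots $0,\dots,n-1$, sorted by variable. We route them through the $2q-1$ layers so that they end in consecutive slots, sorted by clause.

Let $o_1=0$. At the start of layer $l$, the item in position $i$ is at slot $o_l+i$. Suppose that the layer has digit $k$ and sends $i$ to $i'$. The item first makes a *short hop* of length $i'-i+2^k\in\{0,2^k,2^{k+1}\}$, omitted if the length is zero. It then makes a *long hop* of length $4n$. It arrives at slot $o_{l+1}+i'$, where $o_{l+1}=o_l+2^k+4n$. The total number $R$ of hops satisfies $n\le R\le4qn$, and every length is a power of two.

The hops of lengths $2^k$, $2^{k+1}$ and $4n$ form three *channels*. In each channel, at most one hop starts and at most one ends in any slot. Give a hop of length $\Delta$ starting in slot $t$ the index $\lfloor4t/\Delta\rfloor$. Hops with the same layer, channel and index form a *batch*. The channel and the index modulo 8 determine the hop's *lane*, so there are 24 lanes.

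All hops of a batch end before the next batch in that lane starts. For two batches of one layer, and for long hops, this follows from the definition of the index. Short hops of different layers do not overlap at all.

*Step 2: the network.* Each lane has two groups of service clocks, labelled 0 and 1, with density $f_*$ and speed 1. There is also one exponential *timer* of rate $s^4$, which restarts whenever it expires.

In state $z_0$ no service is in progress. At each tick the policy stays in $z_0$ with probability $1/2$, and otherwise begins a *run*. During a run, *local time* is the number of ticks divided by $s^4$. The *window* of slot $t$ lies between the ticks at local times $tB$ and $tB+3$. The policy acts as follows.

- In the first $n$ slots it draws a fair bit for each new variable and gives it to the occurrences of that variable. Dummies carry 0.
- When the window of slot $t$ closes, it starts one service for each hop starting there. The service goes in the hop's lane, in the group labelled by the item's bit.
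- It requires exactly one departure from a lane in each window where a hop of that lane ends, and none at other times. Otherwise it aborts. The label of the departing customer becomes the item's bit.
- In the last $n$ slots it evaluates the clauses. It enters $z_*$ if all are satisfied, and otherwise aborts.
- At each tick of the run it also aborts with probability $s^{-6}$.

After an abort or a visit to $z_*$, the policy returns to $z_0$ at the first tick at which no service is in progress.

A run lasts at most $s$ units of local time. The discrete state consists of the tick count, the 48 occupancies and a bounded number of bits, so $|Z|\le s^K$. From any state, $z_0$ is reached by an abort, at most $R$ departures and a tick. The path can be padded at $z_0$ to length $s$. Hence Assumption 1 holds.

*Step 3: the acceptance probability.* Except with probability $2e^{-cs^3}$, each of the first $s^5$ ticks of a run occurs within one time unit of its local time. Condition on such a timer path and on the initial bits. Every window then has length between 1 and 5. A service that starts in slot $t$ and ends in the window of slot $t'$ has length within 5 of $(t'-t)B$.

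In an accepted run, the customers of each batch depart in the windows of that batch, one in each. This follows by induction over the batches of a lane. It defines a permutation $\phi$ of the hops that preserves batches. The customer of hop $e$ spans $\Delta_e+i_e$ slots, where $|i_e|<\Delta_e/4$ and $\sum_ei_e=0$. Moreover $i_e\ne0$ exactly when $\phi(e)\ne e$. In that case the service time is at distance at least $B-5$ from every power of two.

Put $w_0=\exp(-2B\sum_e\Delta_e)$. The service times are independent. By the form of $f_*$, the probability that they realize $\phi$ is at most
$$C^Rw_0\exp\big(-B\,\#\{e:\phi(e)\ne e\}\big).\tag{18}$$
For the identity permutation it is at least $C^{-R}w_0$.

Suppose the formula is satisfiable. The initial bits satisfy it with probability at least $2^{-n}$, and the identity permutation delivers them unchanged. Allowing for the timer and the random aborts, a run is accepted with probability at least $2^{-n-2}C^{-R}w_0$.

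Suppose it is unsatisfiable. The initial bits violate at least $cn$ clauses. An item whose hops are all fixed by $\phi$ keeps its bit. So acceptance requires $\phi$ to move at least $cn$ hops. By (18), the acceptance probability is at most
$$R!\,C^Rw_0e^{-cnB}+2e^{-cs^3}.$$

*Step 4: the steady state.* The network regenerates at $z_0$. A cycle contains a run with probability $1/2$ and visits $z_*$ at most once. Its expected number of events lies between 1 and $s^6$, since every residual service time has mean at most 1.

Let $p$ be a power of two between one quarter of $s^{-6}2^{-n-3}C^{-R}w_0$ and that number. In the satisfiable case $\pi(z_*)\ge p$. Since $\sum_e\Delta_e\le4nR$, we have $p\ge\exp(-Cn^2\log^3n)\ge e^{-s}$. Finally $\log R!\le Cn\log^2n$. So for large $C_3$ the bound in the unsatisfiable case is at most $p/10$. ∎

## Appendix A: Technical Proofs

### A.1 Examples Satisfying Assumption 2

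Up to additive constants and scaling, $W$ equals $x^k-k\log x$ for a Weibull law and $x-k\log x$ for a gamma law. For a lognormal law it is a quadratic in $\log x$. For $f_*$ it is $2x+\operatorname{dist}(x,\{1,2,4,\dots\})-\log x$ plus a constant. In each case (i), (ii) and the lower bound in (iii) follow by inspection. The upper bound in (iii) holds because $xf(x)/\bar F(x)\to\infty$.

For a finite mixture $f=\sum_ip_if_i$, conditions (ii) and (iii) are inherited from the components. Put $\lambda_i=p_if_i/f$. Then $|W'|\le\sum_i\lambda_i|W_i'|$ and $W_i\le W+C+\log(1/\lambda_i)$. Hence $\sum_i\lambda_iW_i\log W_i\le CW\log W$, which gives (i).

### A.2 Proof of Lemma 1

Call $a,a'\ge0$ *close* if both are at most $e^{-L^2}$, or if $|v(a)-v(a')|\le\delta$. Suppose that $a,a'$ are close, $r\ge0$, $a+r>0$ and $W(a+r)\le60L$. We claim that
$$W(a'+r)\le2W(a+r),\qquad f(a+r)\le e^{C\delta W(a+r)\log L}f(a'+r).\tag{19}$$

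First we show that $|v(a+r)-v(a'+r)|\le\delta$. In the first case, Assumption 2(ii) gives $a+r\ge e^{-CL}$, and $v$ is 1-Lipschitz in $\log x$. In the second case we use the concavity of $v$. Its derivative is the reciprocal of $x(1+\log^2x)^{1/2}$, which is increasing.

Assumption 2(i) says that $\log\log W$ is Lipschitz in $v$. So between $a+r$ and $a'+r$ we have
$$\log W\le e^{C\delta}\log W(a+r)\le\log W(a+r)+\log2.$$
Also $\log f=C_0-W-\log x$, and $|d\log x/dv|\le CW$ by (ii) and (iii). Hence $|d\log f/dv|\le CW\log W$, and (19) follows.

Let $H_0=\exp(60C\sqrt L\log L)$, with $C$ as in (19). For at most $s$ close pairs $a_i,a_i'$ and any $0\le\Phi\le1$,
$$\int\Phi(r)\prod_if_i(a_i+r_i)\,dr\le H_0\int\Phi(r)\prod_if_i(a'_i+r_i)\,dr+e^{-29L}.\tag{20}$$
Indeed, (19) applies on the set where $\sum_iW_i(a_i+r_i)\le60L$. Let $V_i$ be independent, unconditioned lifetimes. By (1), the rest of the integral is at most
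$$P\Big(\sum_iW_i(V_i)>60L\Big)\le C^se^{-30L}\le e^{-29L}.$$

Now let $x,x'$ be in the same cell, and match the clocks of each group in order of age. Matched ages are close, and the matching respects seniority. Applying (20) with $\Phi=1$ and the two states exchanged gives $S(x')\le2H_0S(x)$. Dividing (20) by $S(x)\ge e^{-24L}$ then gives $h(x)\le2H_0^2h(x')+e^{-5L}$. Take $H=2H_0^2$. ∎

### A.3 Proof of Lemma 2

Fix $x$ and $o$, and put $\xi(t)=S(x)\,t\,p(x;o,t)\,h(x_{o,t})$. By (2) and (3),
$$\xi(t)=p_o\,\big[t\sigma_ef_e(a_e+\sigma_et)\big]\int\Phi_o(r)\prod_{i\ne e}f_i(a_i+\sigma_it+r_i)\,dr.$$
Here $\Phi_o$ is obtained from $\Phi$ by performing the operation and averaging over the fresh clocks. It takes values in $[0,1]$ and does not depend on $t$.

Let $t\le t'\le te^\delta$. Then $a_i+\sigma_it$ and $a_i+\sigma_it'$ are close for every $i$, so (20) applies to the integral, which is at most 1. The bracket is at most $\exp(C_0-W_e(a_e+\sigma_et))\le C$. By (19), it is either at most $H_0$ times its value at $t'$, or at most $Ce^{-60L}$. Hence
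$$\xi(t)\le H_0^2\,\xi(t')+Ce^{-29L}.$$
Average this over $\log t'$, and use $\int\xi(t')\,dt'/t'\le S(x)Ph(x)$. We obtain
$$t\,p(x;o,t)\,h(x_{o,t})\le H_0^2\delta^{-1}Ph(x)+Ce^{-5L}.$$
Add $\eta$ times the same inequality for $h=1$:
$$t\,p(x;o,t)\big(h(x_{o,t})+\eta\big)\le2H_0^2\delta^{-1}\big(Ph(x)+\eta\big).$$
The lemma follows because $4L^2n_xH_0^2/\delta\le J$. ∎

### A.4 Proof of Lemma 3

Write $T=Q_\theta^k$ and $y=u-c_l$. Then
$$y-Ty=e_k,\qquad\text{where }e_k=\sum_{j<k}Q_\theta^jg-k\bar g.$$
Both $e_k^+$ and $e_k^-$ have $\pi_\theta$-integral at most $k\bar g$. On $\{y\ge0\}$ we have $T(y^-)=T(y^+)-y^++e_k$. By invariance,
$$\int_{\{y\ge0\}}T(y^+)\,d\pi_\theta\le\pi_\theta(y^+)=\int_{\{y\ge0\}}y^+\,d\pi_\theta.$$
Therefore
$$\int_{\{y\ge0\}}T(y^-)\,d\pi_\theta\le k\bar g.$$

Since $|y|\le2/\theta$, the function $\frac\theta2T(y^-)$ is regular. By (5), for $x,x'\in D_l$,
$$T(y^-)(x)\le H\,T(y^-)(x')+4\eta/\theta.$$
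Average over $x'\in D_l\cap\{y\ge0\}$, a set of $\pi_\theta$-measure at least $\pi_\theta(D_l)/2$. This gives
$$\pi_\theta(D_l)\,T(y^-)(x)\le2Hk\bar g+4\eta/\theta.$$
The same argument on $\{y\le0\}$ gives the same bound for $T(y^+)$. Adding the two, we get
$$\pi_\theta(D_l)\,T|y|(x)\le4Hk\bar g+8\eta/\theta\le kJ\bar g,$$
where the last inequality uses (8). ∎
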